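\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{cons}[equation]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{kk}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
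\newcommand{\FIN}{\mathcal{F}in}
\newcommand{\VC}{\mathcal{VC}}

\begin{document}

\title{The Dirac--dual Dirac method in algebraic $\kk$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that equivariant algebraic $\kk$-theory is generated by algebras induced from finite subgroups when the group is hyperbolic, $\CAT(0)$, $\GL_n(\Z)$ or a mapping class group, and the ground ring contains a field. Hence these groups have algebraic Dirac and dual Dirac elements with $\gamma=1$. In contrast with Kasparov theory, property (T) is not an obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Equivariant Kasparov theory \cite{kasp} provides the main method for proving the Baum--Connes conjecture. One looks for a proper $G$-$C^*$-algebra $P$, a Dirac element $\alpha\in KK^G(P,\C)$ and a dual Dirac element $\beta\in KK^G(\C,P)$ such that $\gamma=\alpha\circ\beta$ is the identity. Higson and Kasparov found these for groups with the Haagerup property \cite{hk}. The equality $\gamma=1$ says much more than the conjecture: it makes the whole category $KK^G$ generated by algebras induced from finite subgroups \cite{mn}. It fails for every infinite group with property (T), since it would force the maximal and the reduced group $C^*$-algebras to have the same $K$-theory. Lafforgue's proof of the conjecture for hyperbolic groups \cite{laff} has to work around this failure, and for $\mathrm{SL}_3(\Z)$ the conjecture is open \cite{valette}.

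On the algebraic side, the role of $KK^G$ is played by the category $\kk^G$ of Ellis \cite{ellis}, which builds on the theory of Corti\~nas and Thom \cite{ct}. The role of the Baum--Connes conjecture is played by the $\KH$-isomorphism conjecture of Bartels and L\"uck \cite{bl06}. Corti\~nas and Ellis studied its assembly map for proper coefficient algebras \cite{ce}. Ellis and Rodr\'iguez Cirone computed the domain of that map in terms of $\kk^G$ \cite{erc}; see also \cite{mitch}. The comparison between the two theories thus stands as follows:
\begin{center}
\begin{tabular}{ccc}
\hline
Baum--Connes conjecture & $\longleftrightarrow$ & $\KH$-isomorphism conjecture\\
$\operatorname{colim}_X KK^G_*(C_0(X),B)$ & $\longleftrightarrow$ & $\operatorname{colim}_X \kk^G_*(\ell^{(X)},B)$\\
$\gamma=1$ in $KK^G$ & $\longleftrightarrow$ & \textbf{?}\\
\hline
\end{tabular}
\end{center}
\medskip
We fill in the last entry, for a class of groups that goes well beyond the analytic one. A \emph{$\CAT(0)$ group} is a group that acts properly, cocompactly and isometrically on a finite dimensional $\CAT(0)$ space.

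\begin{mainthm*}[cf. Theorem \ref{thm:main}]
Let $\ell$ be a commutative ring that contains a field. Let $G$ be a group with a finite index subgroup that embeds in a finite product of hyperbolic groups, $\CAT(0)$ groups, groups $\GL_n(\Z)$ and mapping class groups of oriented surfaces of finite type. Then there are a $G$-algebra $P$ and classes $\alpha\in\kk^G(P,\ell)$, $\beta\in\kk^G(\ell,P)$ such that
\[\alpha\circ\beta=1\in\kk^G(\ell,\ell),\]
and $P$ has a finite filtration by invariant ideals whose subquotients are direct sums of algebras induced from finite subgroups. Such direct sums generate $\kk^G$ as a thick subcategory.
\end{mainthm*}

The theorem covers all arithmetic groups and all cocompact lattices in connected semisimple Lie groups with finite center. If $G$ is one of the four kinds of groups listed, it implies that an equivariant $\kk$-class is invertible as soon as its restrictions to the finite subgroups are. It also implies that the classes restricting to zero form a nilpotent ideal (Corollary \ref{coro:nil}).

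The $\KH$-isomorphism conjecture itself was already known for these groups, as a consequence of the Farrell--Jones conjecture \cite{blr,bl12,wegner,blrr,bb}. What is new here is the statement about the bivariant category. The closest earlier results concern categories rather than algebras. Bunke, Kasprowski and Winges proved Farrell--Jones theorems for localizing invariants that commute with filtered colimits \cite{bkw}. Efimov's rigidity theorem \cite{efimov} relates motives for such invariants to $K$-theory with coefficients; see also \cite{mukn} for a bivariant description of assembly in that setting. The definition of $\kk^G$ involves no compatibility with filtered colimits, and our theorem applies to invariants that lack it, such as periodic cyclic homology (Corollary \ref{coro:hp}). We do not treat ground rings without a subfield, and the statement cannot hold for all groups (Remark \ref{rem:limit}).

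The geometric input is not ours. We use the transfer reducibility theorems of Bartels, Bestvina, L\"uck, Reich and R\"uping, and we borrow the idea of a controlled transfer and the induction over skeleta from \cite{blr,bl12}. Those proofs treat one $K$-theory class at a time, by means of products of categories. To obtain a single class in $\kk^G$ we must answer two questions:
\begin{enumerate}
\item The group acts on the transfer complexes only up to homotopy, and only on part of the group is this action controlled. How does one get an equivariant $\kk$-class from such data?
\item The control spaces are not cocompact, so the controlled algebras are not built from induced ones. How does one get back to induced algebras?
\end{enumerate}
For (1) we construct an Euler characteristic on the algebra of homotopy classes of chain maps, so that no higher coherence is needed. We then join all the transfers into one Eilenberg swindle. For (2) we show that a certain universal class is tensor nilpotent, in the spirit of \cite{mnn}. This reduces the problem to virtually cyclic subgroups, which we handle with the homotopy of Pytlik and Szwarc \cite{ps}, following the analytic work on trees in \cite{jv,pimsner}.

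Section \ref{sec:prelim} collects the facts about $\kk^G$ that we need. The universal class is defined in Section \ref{sec:obs}. Section \ref{sec:trees} deals with groups acting on trees, and Section \ref{sec:euler} with the Euler characteristic. Section \ref{sec:transfer} contains the key result, Theorem \ref{thm:red}. We deduce the Main Theorem in Section \ref{sec:main} and give applications in Section \ref{sec:appl}.

\section{Notation, conventions and preliminaries}\label{sec:prelim}

All groups and all $G$-sets are countable. The ground ring $\ell$ is a field, except where we say otherwise. Algebras need not be unital, and homomorphisms of $G$-algebras are equivariant. For a $G$-set $S$ we write $M_S$ for the $G$-algebra of finite matrices indexed by $S$, and $\ell^{(S)}$ for its diagonal subalgebra. Families of subgroups are closed under conjugation and subgroups. The families of finite and of virtually cyclic subgroups are $\FIN$ and $\VC$.

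\subsection{Equivariant $\kk$-theory}\label{sec:facts}
By \cite[Theorem 4.1.1]{ellis} there is a universal homotopy invariant, $G$-stable and excisive functor from $G$-algebras to a triangulated category $(\kk^G,\Omega)$. We write $[\varphi]$ for the class of a homomorphism $\varphi$. We use the following properties; see \cite{ct,ellis} and \cite[Section 2.3]{erc}.

\begin{enumerate}
\item[(a)] Let $S$ be a nonempty $G$-set. The inclusions $S\subseteq S\sqcup\{+\}\supseteq\{+\}$ identify $M_S\otimes A$ with $A$ in $\kk^G$. Under this identification, equivariant injections of $G$-sets induce the identity.
\item[(b)] Every short exact sequence of $G$-algebras gives a distinguished triangle, naturally. Indeed, after tensoring with $M_G$ the quotient is a free $\ell[G]$-module, so the sequence has an equivariant linear section.
\item[(c)] If $\varphi,\psi:A\to B$ have orthogonal images, then $[\varphi+\psi]=[\varphi]+[\psi]$. An algebra with zero multiplication is contractible. An upper triangular homomorphism $A\to M_2\otimes B$ is homotopic to its diagonal part.
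\item[(d)] Let $B$ be a subalgebra of a unital $G$-algebra, and let $V$ be an invariant invertible element with $VB,BV^{-1}\subseteq B$. Then conjugation by $V$ induces the identity of $B$.
\item[(e)] If $\theta:M_2\otimes A\to M_2\otimes B$ is a homomorphism with $\theta(e_{ii}\otimes a)=e_{ii}\otimes\varphi_i(a)$ for $i=1,2$, then $[\varphi_1]=[\varphi_2]$.
\item[(f)] Let $\Gamma$ be Karoubi's cone. It consists of the matrices on a countably infinite index set that have finitely many different entries and a bounded number of nonzero entries in each row and column. Put $\Sigma=\Gamma/M_\infty$, and let $G$ act trivially on $\Gamma$. Then $\Gamma\otimes A\cong0$ in $\kk^G$ for every $G$-algebra $A$.
\item[(g)] Tensoring with a $G$-algebra induces a triangulated endofunctor of $\kk^G$. A homomorphism of $G$-algebras induces a natural transformation of these functors \cite[Appendix D]{erc}.
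\end{enumerate}

\subsection{Induced algebras}

\begin{defi}
Let $\cF$ be a family of subgroups of $G$. A $G$-algebra $A$ is \emph{induced over} a $G$-set $T$ if it is a direct sum of ideals $A=\bigoplus_{t\in T}A_t$ with $gA_t=A_{gt}$. It is \emph{$\cF$-induced} if $T$ can be chosen with stabilizers in $\cF$. We write $\cT_\cF$ for the thick subcategory of $\kk^G$ generated by the $\cF$-induced algebras. We call $\cF$ a \emph{generating family} for $G$ if $\ell\in\cT_\cF$.
\end{defi}

The $\cF$-induced algebras are exactly the countable sums $\bigoplus_i\Ind_{H_i}^GA_i$ with $H_i\in\cF$. If $A$ is $\cF$-induced, so is $A\otimes B$ for any $B$. By (g), a family $\cF$ is therefore generating if and only if $\cT_\cF=\kk^G$.

\section{A universal obstruction}\label{sec:obs}

\begin{cons}\label{cons:N}
Let $T$ be a $G$-set and put $J=\{+\}\sqcup(T\times\N)$. Take $\{+\}\sqcup\N$ as the index set of $\Gamma$. For $t\in T$, let $\alpha_t$ embed $\Gamma$ in the row- and column-finite $J\times J$ matrices, using the indices $\{+\}\sqcup(\{t\}\times\N)$. Then $g\cdot\alpha_t(r)=\alpha_{gt}(r)$. For $t\neq t'$ the product $\alpha_t(r)\alpha_{t'}(r')$ is a finite matrix. Hence $N_T:=M_J+\sum_t\alpha_t(\Gamma)$ is a $G$-algebra, and we have an exact sequence
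\[0\to M_J\to N_T\to \ell^{(T)}\otimes\Sigma\to0.\]
Define $\xi_T:\ell\to N_T$ by $\xi_T(1)=e_{++}$. Note that $\xi_T(1)=\alpha_t(e_{++})$ for every $t$.
\end{cons}

\begin{prop}\label{prop:equiv}
Let $\cF$ be a family of subgroups of $G$. The following are equivalent:
\begin{enumerate}
\item The family $\cF$ is generating.
\item There are a $G$-set $T$ with stabilizers in $\cF$ and $m\geq1$ such that $[\xi_T^{\otimes m}]=0$.
\item There are a $G$-algebra $P$, which has a finite filtration by invariant ideals with $\cF$-induced subquotients, and classes $\alpha\in\kk^G(P,\ell)$, $\beta\in\kk^G(\ell,P)$ with $\alpha\circ\beta=1$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (1). Then $\ell$ lies in the thick subcategory generated by finitely many $\cF$-induced algebras. These are all induced over a single $G$-set $T$ with stabilizers in $\cF$. Let $A$ be induced over $T$. Then $\xi_T\otimes A$ factors through the homomorphism
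\[\Gamma\otimes A\to N_T\otimes A,\qquad r\otimes a\mapsto\alpha_t(r)\otimes a\quad(a\in A_t),\]
so it is zero by (f). Let $A'\to A\to A''$ be part of a distinguished triangle. If $\xi_T^{\otimes m'}\otimes A'$ and $\xi_T^{\otimes m''}\otimes A''$ vanish, then so does $\xi_T^{\otimes(m'+m'')}\otimes A$, by (g). Thus the objects $A$ such that $\xi_T^{\otimes m}\otimes A=0$ for some $m$ form a thick subcategory, and (2) follows.

Assume (2). By (a), the inclusion $M_J^{\otimes m}\to N_T^{\otimes m}$ is zero. Put $Q=N_T^{\otimes m}/M_J^{\otimes m}$. Then the boundary map $\alpha:\Omega Q\to M_J^{\otimes m}\cong\ell$ has a section $\beta$. The ideals $N_T^{\otimes i}\otimes M_J^{\otimes(m-i)}$ define a filtration of $Q$ whose subquotients are induced over $T$. We may take $P=t(t-1)\ell[t]\otimes Q$, which represents $\Omega Q$. This proves (3).

Finally, (3) implies (1) by (b).
\end{proof}

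\section{Groups acting on trees}\label{sec:trees}

\begin{thm}\label{thm:tree}
Let $G$ act without inversions on a countable tree. Then the family $\cF$ of subgroups that fix a vertex is generating.
\end{thm}
\begin{proof}
If the tree is finite, then $G\in\cF$ and there is nothing to prove. Assume it is infinite. Let $V$ be the set of vertices and $E$ the set of edges, with an invariant orientation. Let $Y$ be the set of half-edges, that is, of pairs $(v,e)$ with $v\in e$. We use matrices indexed by $J=V\sqcup Y\sqcup E$. We write ${}^*$ for the transpose, and $p_V,p_E$ for the projections onto $\ell[V]$ and $\ell[E]$.

For $x\in V$ define $a_x:\ell[V]\to\ell[Y]$ and $b_x:\ell[E]\to\ell[Y]$ as follows. Put $a_x(x)=0$. For $v\neq x$, let $e$ be the first edge on the path from $v$ to $x$, and put
\[a_x(v)=(v,e),\qquad b_x(e)=\pm(v,e).\]
The sign is $+$ if and only if $e$ is oriented towards $v$. Put $q_x=a_xa_x^*=b_xb_x^*$ and $w_x=a_x^*b_x$. Then
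\[a_x^*a_x=w_xw_x^*=p_V-e_{xx},\qquad b_x^*b_x=w_x^*w_x=p_E.\]

Let $L_V\subseteq M_J$ be the direct sum over $v\in V$ of the algebras of finite matrices indexed by $v$ and the half-edges at $v$. Let $L_E$ be the direct sum over $e\in E$ of the matrix algebras indexed by $e$ and its two half-edges. The algebras $L_V$, $L_E$ and $\ell^{(Y)}$ are $\cF$-induced. For $x,y\in V$ we have $a_x-a_y\in L_V$, $b_x-b_y\in L_E$ and $q_x-q_y\in\ell^{(Y)}$. Hence the following $G$-algebras do not depend on $x$:
\begin{align*}
\cD_Y&=\ell^{(Y)}+\ell q_x,\\
\cD_V&=L_V+\operatorname{span}\{p_V,a_x,a_x^*,q_x\},\\
\cD_E&=L_E+\operatorname{span}\{p_E,b_x,b_x^*,q_x\},\\
\cD&=M_J+\cD_V+\cD_E+\operatorname{span}\{w_x,w_x^*\}.
\end{align*}
Their quotients by the ideals $\ell^{(Y)}$, $L_V$, $L_E$, $M_J$ are $\ell$, $M_2$, $M_2$, $M_3$, with trivial action. Regard $p_V$ and $p_E$ as homomorphisms out of $\ell$, and let $\iota\in\kk^G(\ell,\cD)$ be the class of the inclusion of $M_J$. The composite of $p_V$ with $\cD\to M_3$ is invertible in $\kk^G$. So the triangle of $M_J\to\cD\to M_3$ splits, and $\iota$ has a left inverse.

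We claim that
\begin{equation}\label{eq:jv}
[p_V]=[p_E]+\iota\quad\text{in }\kk^G(\ell,\cD).
\end{equation}
Let $(u_{xy})_{x,y\in V}$ be an equivariant family in $\cD$ with $u_{xy}u_{yz}=u_{xz}$. It defines a homomorphism $M_V\to M_V\otimes\cD$, $e_{xy}\mapsto e_{xy}\otimes u_{xy}$, and thus a class $[u_{xy}]\in\kk^G(\ell,\cD)$. The constant families $p_V$ and $p_E$ give $[p_V]$ and $[p_E]$. The family $e_{xy}\in M_J$ gives $\iota$, by (a).

Let $P_x$ be the endomorphism of $\ell[V]$ that kills $x$ and moves every other vertex one step towards $x$. It is locally nilpotent, and $P_x-P_y$ is a finite matrix. So
\[u_{xy}(s):=(1-sP_x)^{-1}(1-sP_y)=p_V+s(1-sP_x)^{-1}(P_x-P_y)\]
is a family in $\cD[s]$, and $[p_V]=[u_{xy}(0)]=[u_{xy}(1)]$.

The operator $(1-P_x)w_x$ is the cellular boundary $\ell[E]\to\ell[V]$, which does not depend on $x$. Hence $u_{xy}(1)w_y=w_x$. Moreover, $u_{xy}(1)$ sends $y$ to the sum of the vertices of the path from $y$ to $x$. Therefore
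\[u_{xy}(1)=w_xw_y^*+e_{xy}+n_{xy},\qquad n_{xy}\in(p_V-e_{xx})M_Je_{yy}.\]
This is triangular, so $w_xw_y^*+e_{xy}+sn_{xy}$ is again a multiplicative family in $\cD[s]$. By (c) we get $[p_V]=[w_xw_y^*]+\iota$. Now apply (e) to the homomorphism that sends $e_{ij}\otimes e_{xy}$ to $e_{ij}\otimes e_{xy}$ tensored with the $(i,j)$ entry of
\[\begin{pmatrix}w_xw_y^*&w_x\\ w_y^*&p_E\end{pmatrix}.\]
This gives $[w_xw_y^*]=[p_E]$ and proves \eqref{eq:jv}.

We now pass to the Verdier quotient $\kk^G/\cT_\cF$. There the quotient maps $\cD_Y\to\ell$, $\cD_V\to M_2$ and $\cD_E\to M_2$ are invertible. Let $\kappa:\ell\to\cD_Y$ be the inverse of the first. The morphisms $\kappa$ and $[p_V]$ into $\cD_V$ project to the two corner inclusions into $M_2$, so they are equal. Likewise $\kappa=[p_E]$ as morphisms into $\cD_E$. By \eqref{eq:jv}, $\iota=0$ in the quotient. Since $\iota$ has a left inverse, $\ell\in\cT_\cF$.
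\end{proof}

\section{An Euler characteristic for homotopy classes}\label{sec:euler}

Let $E$ be an ideal in a unital $G$-algebra. Suppose that the larger algebra contains invariant idempotents $p_0$ and $p_1=1-p_0$, and an invariant element $d$ with $d^2=0$ and $p_0d=dp_1$, $p_1d=dp_0$. Put
\[E_0=p_0Ep_0+p_1Ep_1,\qquad E_1=p_0Ep_1+p_1Ep_0.\]
For $h\in E_1$ write $\delta h=dh+hd$. The algebra of \emph{chain maps} is $Z(E)=\{a\in E_0:da=ad\}$. The null-homotopic ones form the ideal $\delta(E_1)$. Put $H(E)=Z(E)/\delta(E_1)$ and let $\pi:Z(E)\to H(E)$ be the projection. For $i=0,1$, multiplication by $p_i$ is a homomorphism $\pi_i:Z(E)\to E$.

\begin{lem}\label{lem:euler}
There is a class $\chi\in\kk^G(H(E),E)$ such that $\chi\circ[\pi]=[\pi_0]-[\pi_1]$.
\end{lem}
\begin{proof}
By (b), it suffices to show that $[\pi_0]$ and $[\pi_1]$ agree on $\delta(E_1)$. Let $L$ be the $G$-module $E_1$ with the product $h*h'=(\delta h)h'$. Since $\delta h$ commutes with $d$, we have $\delta(h*h')=\delta h\,\delta h'$. So the product is associative, and $\delta:L\to\delta(E_1)$ is a surjective homomorphism. Its kernel has zero multiplication, so $[\delta]$ is invertible.

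The map $\mu:L\to E_0$, $\mu(h)=dh$, is a homomorphism, because $d(dh+hd)h'=dh\,dh'$. Consider the homomorphism $\rho:L\to M_2\otimes E$ and the invariant elements $V$, $q_i$ given by
\[\rho(h)=\begin{pmatrix}\delta h&h\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}1&0\\d&1\end{pmatrix},\qquad
q_i=\begin{pmatrix}p_i&0\\0&p_{1-i}\end{pmatrix}.\]
The idempotent $q_i$ commutes with $V$ and with every $\rho(h)$. A direct computation gives
\[V\rho(h)V^{-1}=\begin{pmatrix}dh&h\\0&dh\end{pmatrix}.\]
By (c) and (d),
\[[\pi_i\delta]=[q_i\rho]=[q_iV\rho V^{-1}]=[p_i\mu]+[p_{1-i}\mu].\]
The right-hand side does not depend on $i$.
\end{proof}

\section{The transfer}\label{sec:transfer}

\subsection{Reducible groups}
We give simplicial complexes the $\ell^1$-metric $d^1$ on barycentric coordinates. The following is a weak form of transfer reducibility \cite[Definition 1.8]{bl12}.

\begin{defi}\label{defi:red}
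The group $G$ is \emph{reducible over $\cF$} if there is $N\in\N$ such that, for every finite subset $1\in S\subseteq G$ and every $\epsilon>0$, there exist:
\begin{enumerate}
\item a connected finite simplicial complex $X$, null-homotopic maps $\varphi_g:X\to X$ for $g\in S$, and homotopies $H_{g,h}$ from $\varphi_g\varphi_h$ to $\varphi_{gh}$ whenever $g,h,gh\in S$;
\item a simplicial complex $W$ of dimension at most $N$ with a simplicial $G$-action, such that the setwise stabilizer of every simplex is in $\cF$;
\item a continuous map $f:X\to W$ such that, for all $x$ and $t$,
\[d^1(f\varphi_g(x),gf(x))\leq\epsilon,\qquad d^1(fH_{g,h}(x,t),ghf(x))\leq\epsilon.\]
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:red}
If $G$ is reducible over $\cF$, then $\cF$ is a generating family for $G$.
\end{thm}

The proof occupies the rest of this section. We fix $G$, $\cF$ and $N$ as in Definition \ref{defi:red}.

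Consider a vector space with a basis, and a function $f$ from the basis to $W$. An endomorphism $u$ is \emph{$(g,\epsilon)$-controlled} if $d^1(f(i'),gf(i))\leq\epsilon$ for every nonzero entry $u_{i'i}$.

\begin{lem}\label{lem:chain}
Given $S$ and $\epsilon$, there are a countable complex $W$ as in Definition \ref{defi:red} (2), a finite dimensional chain complex $D$ with a homogeneous basis, and a function $f$ from the basis to $W$. There are also chain maps $v:\ell\to D$ and $\eta:D\to\ell$ with $\eta v=1$, and $u_g:D\to D$ for $g\in G$. These satisfy:
\begin{enumerate}
\item Every $u_g$ is chain homotopic to $v\eta$.
\item The differential is $(1,\epsilon)$-controlled, and $u_g$ is $(g,\epsilon)$-controlled for $g\in S$.
\item If $g,h,gh\in S$, there is a $(gh,\epsilon)$-controlled chain homotopy $u_gu_h\simeq u_{gh}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the data of Definition \ref{defi:red} for $S$ and $\epsilon'=\epsilon/5$. Subdivide $X$ so that the image under $f$ of each simplex has diameter at most $\epsilon'$. Let $D$ be the simplicial chain complex, and let $f(\sigma)$ be the value of $f$ at the barycenter of $\sigma$. Let $v$ be a vertex and $\eta$ the augmentation. We may replace $W$ by a countable invariant subcomplex containing all $f(\sigma)$.

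Let $\iota$ be the inclusion of $D$ into the singular chains. It is a quasi-isomorphism on every subcomplex of $X$. So we can construct, by induction on dimension, a chain map $r$ from the singular chains to $D$ and a homotopy $\Delta:\iota r\simeq1$, both of which take each singular simplex into the smallest subcomplex containing it. Put $u_g=r(\varphi_g)_*\iota$ for $g\in S$, and $u_g=u_1$ for $g\notin S$. Then (1) holds because $X$ is connected and $\varphi_g$ is null-homotopic.

For $g\in S$, the chain $u_g(\sigma)$ involves only faces of simplices that meet $\varphi_g(\sigma)$. Thus $u_g$ is $(g,3\epsilon')$-controlled. A homotopy $u_gu_h\simeq u_{gh}$ is given, up to signs, by $r(\varphi_g)_*\Delta(\varphi_h)_*\iota+r(H_{g,h})_*\iota$. The same reasoning shows that it is $(gh,5\epsilon')$-controlled.
\end{proof}

\subsection{A telescope of transfers}
Choose finite sets $1\in S_1\subseteq S_2\subseteq\cdots$ with union $G$. Let $W_n,D_n,f_n$ be given by Lemma \ref{lem:chain} for $S_n$ and $\epsilon=1/n$. We write $u_g,v,\eta$ for the maps belonging to any $D_n$. Let $W=\bigcup_nW_n*W_{n+1}$ be the union of the consecutive joins. It is a countable complex of dimension at most $2N+1$. The stabilizers of its simplices are in $\cF$.

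\begin{cons}\label{cons:C}
We define a sequence of complexes $C^0,C^1,\dots$ with bases, and a function $f$ from the bases to $W$. Let $C^0=\ell$, with basis element $o$ and any value $f(o)$. The remaining complexes are indexed by the pairs $(n,s)$ with $n\geq1$ and $s\in\{0,\frac1n,\dots,1\}$, in lexicographic order. The complex with index $(n,s)$ is $D_n\otimes D_{n+1}$, with
\[f(\sigma\ot\tau)=(1-s)f_n(\sigma)+sf_{n+1}(\tau).\]
Put $C=\bigoplus_mC^m$ and let $I$ be its basis. We say that the basis elements of $C^m$ have \emph{time} $m$.

Let $U_g:C\to C$ be the identity on $C^0$ and $u_g\otimes u_g$ on the other summands. We also define chain maps $R:C^m\to C^{m+1}$ and $R':C^{m+1}\to C^m$, and put $R'=0$ on $C^0$:
\begin{itemize}
\item Between $C^0$ and $C^1$, put $R=v\otimes v$ and $R'=\eta\otimes\eta$.
\item Between $(n,s)$ and $(n,s+\frac1n)$, put $R=R'=u_1\otimes u_1$.
\item Between $(n,1)$ and $(n+1,0)$, put
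\[R(x\otimes y)=\eta(x)\,u_1(y)\otimes v(1),\qquad R'(y\otimes z)=\eta(z)\,v(1)\otimes u_1(y).\]
\end{itemize}
\end{cons}

Call an endomorphism $u$ of $C$ \emph{$g$-controlled} if it changes time by a bounded amount and $d^1(f(i'),gf(i))\to0$, over its nonzero entries $u_{i'i}$, as the time of $i$ tends to infinity. The product of a $g$-controlled and an $h$-controlled map is $gh$-controlled. Let $U_g^+$ be the map that agrees with $U_g$ at positive times and vanishes on $C^0$.

\begin{lem}\label{lem:swindle}
The differential of $C$ and the maps $R,R'$ are $1$-controlled, and $U_g$ is $g$-controlled. There are chain homotopies
\[U_gU_h\simeq U_{gh},\qquad R'R\simeq U_1,\qquad RU_gR'\simeq U_g^+,\]
which are $gh$-, $1$- and $g$-controlled respectively.
\end{lem}
\begin{proof}
Fix $g$ and $h$. By Lemma \ref{lem:chain} (1), homotopies as stated exist on each $C^m$. Control imposes no condition at finitely many times, so we need only consider large $n$, for which $g,h,gh\in S_n$.

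A tensor product of two $(g,\epsilon)$-controlled maps is $(g,\epsilon)$-controlled on the complex with index $(n,s)$. Changing $s$ by $1/n$ moves $f$ by at most $2/n$. Together with Lemma \ref{lem:chain}, this proves the assertions about the differential and about $U_g$ and $U_gU_h$. It also proves those about $R$ and $R'$ for the steps inside a fixed $n$.

It remains to treat the step between $(n,1)$ and $(n+1,0)$. On both complexes $f$ depends only on the factor $D_{n+1}$, so no control is required in the other factor. On the first complex we have $R'R=v\eta\otimes u_1u_1$. On the second we have $RU_gR'=u_1u_gu_1\otimes v\eta$. We apply Lemma \ref{lem:chain} (3) in the factor $D_{n+1}$, and Lemma \ref{lem:chain} (1) in the other one.
\end{proof}

\subsection{The controlled algebra}
Let $G$ act on $G\times I$ by left multiplication on the first factor. The \emph{time} of $x=(g,i)$ is that of $i$, and its \emph{position} is $p(x)=gf(i)\in W$. Thus $p$ is equivariant.

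For a $G$-algebra $B$, let $\cO(B)$ consist of the matrices $(a_{xy})$ over $B$, indexed by $G\times I$, whose nonzero entries satisfy these conditions:
\begin{enumerate}
\item The $G$-coordinates of $x$ and $y$ lie in a finite set.
\item The difference of the times of $x$ and $y$ is bounded.
\item The distance $d^1(p(x),p(y))$ tends to $0$ as the time tends to infinity.
\end{enumerate}
These matrices are row- and column-finite. They form a $G$-algebra, which is functorial in $B$ and contains the ideal $\cO_0(B):=M_{G\times I}\otimes B$. If $u$ is $g^{-1}h$-controlled, then $e_{g,h}\otimes u\in\cO(\ell)$.

\begin{prop}\label{prop:null}
The inclusion $\cO_0(\ell)\to\cO(\ell)$ is zero in $\kk^G$.
\end{prop}
\begin{proof}
We apply Section \ref{sec:euler} to $E=\cO(\ell)$. Let $p_0,p_1$ be the projections onto the basis elements of even and of odd degree. Let $d$ act on each copy $\{g\}\times I$ by the differential of $C$. These are invariant multipliers of $E$.

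By Lemma \ref{lem:swindle}, the formula
\[\phi(e_{g,h})=\pi(e_{g,h}\otimes U_{g^{-1}h})\]
defines a homomorphism of $G$-algebras $\phi:M_G\to H(E)$. It is the sum of two homomorphisms $\phi^0$ and $\phi^+$ with orthogonal images, given by the parts at time zero and at positive times.

Put $R_1=R'_1=1$, $R_2=R$ and $R'_2=R'$. Since $R'R\simeq U_1$, the formula
\[\theta(e_{ij}\otimes e_{g,h})=e_{ij}\otimes\pi(e_{g,h}\otimes R_iU_{g^{-1}h}R'_j)\]
defines a homomorphism $M_2\otimes M_G\to M_2\otimes H(E)$. Its corners are $\phi$ and $\phi^+$, because $RU_gR'\simeq U_g^+$. By (c) and (e) we get $[\phi^0]+[\phi^+]=[\phi^+]$, so $[\phi^0]=0$.

Now $\phi^0=\pi\circ\iota$, where $\iota$ is the inclusion of $M_G=M_{G\times\{o\}}$ into $Z(E)$. The element $o$ is even, so $\pi_1\iota=0$. Lemma \ref{lem:euler} gives $[\pi_0\iota]=\chi\circ[\phi^0]=0$. Finally, $\pi_0\iota$ is the composite $M_{G\times\{o\}}\to\cO_0(\ell)\to E$, whose first map is invertible by (a).
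\end{proof}

\subsection{Nilpotence along the skeleta}
For $z\in W$, let $z_0\geq z_1\geq\cdots$ be its barycentric coordinates in decreasing order, continued by zeros. Each $z_k$ is an invariant $1$-Lipschitz function on $W$. For $k\geq1$, let $\cO_k(B)$ consist of those $a\in\cO(B)$ such that $p(x)_k\to0$, over the nonzero entries $a_{xy}$, as the time tends to infinity. Since $z_0\geq1/(2N+2)$, this condition defines $\cO_0(B)$ when $k=0$. We obtain a chain of invariant ideals
\[\cO_0(B)\subseteq\cO_1(B)\subseteq\dots\subseteq\cO_{2N+2}(B)=\cO(B).\]
Let $T$ be the $G$-set of simplices of $W$, and let $\xi=\xi_T$ be as in Construction \ref{cons:N}.

\begin{lem}\label{lem:ghost}
For every $G$-algebra $B$ and every $k\geq0$, the homomorphism
\[\cO_{k+1}(B)/\cO_k(B)\to\cO_{k+1}(B\otimes N_T)/\cO_k(B\otimes N_T)\]
induced by $B\otimes\xi$ is zero in $\kk^G$.
\end{lem}
\begin{proof}
Call $x\in G\times I$ \emph{regular} if $p(x)_k>p(x)_{k+1}$. In that case the $k+1$ largest coordinates of $p(x)$ determine a simplex $\lambda(x)\in T$, and $\lambda$ is equivariant. Let $A\subseteq\cO_{k+1}(B)$ be the $G$-subalgebra of matrices that are supported on the pairs of regular $x,y$ with $\lambda(x)=\lambda(y)$.

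Any other pair $x,y$ satisfies
\[p(x)_k\leq p(x)_{k+1}+2\,d^1(p(x),p(y)).\]
On the nonzero entries of an element of $\cO_{k+1}(B)$, the right-hand side tends to zero. Hence $\cO_{k+1}(B)=A+\cO_k(B)$.

Consider the map $\Gamma\otimes A\to\cO_{k+1}(B\otimes N_T)$ that sends $r\otimes a$ to the matrix with entries $a_{xy}\otimes\alpha_{\lambda(x)}(r)$. It is a homomorphism of $G$-algebras, and it does not enlarge supports. So it induces a homomorphism
\[\Gamma\otimes\bigl(\cO_{k+1}(B)/\cO_k(B)\bigr)\to\cO_{k+1}(B\otimes N_T)/\cO_k(B\otimes N_T).\]
Its restriction to the corner $e_{++}$ is the homomorphism in the statement. The lemma follows from (f).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Put $Q_k(B)=\cO_k(B)/\cO_0(B)$. We show by induction on $k$ that $\xi^{\otimes k}$ induces the zero morphism $Q_k(B)\to Q_k(B\otimes N_T^{\otimes k})$ for every $B$. This is clear for $k=0$. By Lemma \ref{lem:ghost} and (b), the morphism $Q_{k+1}(B)\to Q_{k+1}(B\otimes N_T)$ factors in $\kk^G$ through $Q_k(B\otimes N_T)$. The inductive hypothesis for $B\otimes N_T$ then completes the step.

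Let $m=2N+2$. Naturality of the boundary maps gives a commutative square in $\kk^G$:
\[
\begin{array}{ccc}
\Omega Q_m(\ell)&\xrightarrow{\ \partial\ }&M_{G\times I}\\[2pt]
{\scriptstyle 0}\big\downarrow&&\big\downarrow{\scriptstyle 1\otimes\xi^{\otimes m}}\\[2pt]
\Omega Q_m(N_T^{\otimes m})&\xrightarrow{\ \partial\ }&M_{G\times I}\otimes N_T^{\otimes m}
\end{array}
\]
By Proposition \ref{prop:null}, the top arrow has a section. Hence $[\xi^{\otimes m}]=0$, and we conclude by Proposition \ref{prop:equiv}.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Change of groups}
A family may contain infinitely many conjugacy classes of subgroups, and we cannot assume that $\kk^G$ is compatible with infinite direct sums. We avoid this problem by comparing all the members of a family with one fixed group.

\begin{prop}\label{prop:change}
Let $\cF$ be a generating family for $G$, and let $\cF'$ be a generating family for a group $K$. Suppose that a homomorphism $\rho_H:H\to K$ is given for each $H\in\cF$. Let $\cF''$ be a family of subgroups of $G$ that contains $\rho_H^{-1}(K')$ for all $H\in\cF$ and $K'\in\cF'$. Then $\cF''$ is generating.
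\end{prop}
\begin{proof}
It suffices to show that every $A=\bigoplus_i\Ind_{H_i}^GA_i$ with $H_i\in\cF$ lies in $\cT_{\cF''}$. For a $K$-algebra $B$ put
\[\Phi(B)=\bigoplus_i\Ind_{H_i}^G(A_i\otimes\rho_{H_i}^*B).\]
This functor is exact and commutes with adjoining a polynomial variable.

We check that it is $K$-stable as a functor to $\kk^G$. Let $L$ be a $K$-module by locally finite automorphisms, in the sense of \cite[Section 3.1]{ellis}. Let $L^\tau$ be the same based vector space with trivial action. Choose maps $c_i:G\to H_i$ with $c_i(hg)=hc_i(g)$ for $h\in H_i$. Then
\[g\otimes w\mapsto g\otimes\rho_{H_i}(c_i(g))^{-1}w\]
is an isomorphism of $H_i$-modules $\ell[G]\otimes\rho_{H_i}^*L\cong\ell[G]\otimes L^\tau$. Conjugation by it preserves the algebras $\End^F$ of finite matrices. Thus
\[M_G\otimes\Phi(\End^F(L)\otimes B)\cong M_G\otimes\End^F(L^\tau)\otimes\Phi(B),\]
compatibly with inclusions $L\subseteq L\oplus L'$. Stability now follows from (a).

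By the universal property, $\Phi$ induces a triangulated functor $\kk^K\to\kk^G$. It takes $\cF'$-induced algebras to $\cF''$-induced algebras. Hence $A=\Phi(\ell)\in\cT_{\cF''}$.
\end{proof}

Let $\cS$ be the class of groups for which $\FIN$ is a generating family.

\begin{coro}\label{coro:S}
\begin{enumerate}
\item Let $\cF$ be a generating family for $G$ and let $K\in\cS$. If every $H\in\cF$ admits a homomorphism to $K$ with finite kernel, then $G\in\cS$.
\item The class $\cS$ is closed under subgroups and finite products.
\item Every group that is reducible over $\VC$ is in $\cS$.
\end{enumerate}
\end{coro}
\begin{proof}
Part (1) is a special case of Proposition \ref{prop:change}. The family of all subgroups is always generating, so (1) shows that $\cS$ is closed under subgroups. Let $G_1,G_2\in\cS$. By Proposition \ref{prop:change}, the subgroups of $G_1\times G_2$ with finite image in $G_1$ form a generating family. Each of them maps to $G_2$ with finite kernel, and (2) follows from (1).

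The infinite dihedral group is in $\cS$ by Theorem \ref{thm:tree}. Every virtually cyclic group maps to it with finite kernel. So (3) follows from (1) and Theorem \ref{thm:red}.
\end{proof}

\subsection{The geometric input}

\begin{thm}[Bartels, Bestvina, L\"uck, Reich, R\"uping]\label{thm:geom}
\begin{enumerate}
\item Hyperbolic groups and $\CAT(0)$ groups are reducible over $\VC$.
\item The group $\GL_n(\Z)$ is reducible over a family each of whose members is virtually cyclic or maps to $\GL_{n-1}(\Z)\times\GL_{n-1}(\Z)$ with finitely generated abelian kernel.
\item The mapping class group of an oriented surface of genus $g$ with $p$ punctures, where $3g-3+p>0$, is reducible over the family of subgroups that are virtually cyclic or virtually fix the isotopy class of an essential simple closed curve.
\end{enumerate}
\end{thm}
\begin{proof}
These groups are transfer reducible over the stated families. For (1) see \cite[Section 2]{bl12}, which rests on \cite{blrcov,blflow}. For (2) see \cite[Section 3]{blrr}. For (3), the action on the Thurston compactification of Teichm\"uller space, which is a closed ball, is finitely amenable with respect to the given family \cite{bb}. This is the special case of transfer reducibility in which the homotopy action is an action.

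By \cite[Proposition 3.9]{bl12}, transfer reducibility provides the data of Definition \ref{defi:red}, with one difference. In place of a finite complex one has a compact contractible metric space $X'$, with the following property. For every $\delta>0$ there are a finite complex $X$, maps $i:X'\to X$ and $q:X\to X'$, and a homotopy $qi\simeq1$ whose tracks have diameter at most $\delta$. We may take $X$ connected and simplicial.

Replace $\varphi_g$ by $i\varphi_gq$, which is null-homotopic, and replace $f$ by $fq$. Use the homotopies $i\varphi_g(qi)\varphi_hq\simeq i\varphi_g\varphi_hq\simeq i\varphi_{gh}q$. For small $\delta$, uniform continuity shows that the inequalities of Definition \ref{defi:red} hold with $2\epsilon$ in place of $\epsilon$.
\end{proof}

\subsection{Wreath products and induction}
Let $\mathfrak S_m$ be the symmetric group. Let $\cW\subseteq\cS$ be the class of groups $G$ such that $G\wr\mathfrak S_m\in\cS$ for all $m\geq1$. This device is borrowed from \cite{blrr}. By Corollary \ref{coro:S} (2), the class $\cW$ is closed under subgroups and finite products. It is also closed under overgroups of finite index. Indeed, if $H\subseteq G$ has index $r$, then $G\wr\mathfrak S_m$ embeds in $H\wr\mathfrak S_{rm}$.

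Call a family $\cF$ \emph{tame} if there are $K\in\cW$ and $k,r\in\N$ with the following property. Every $H\in\cF$ has a subgroup of index at most $k$ that maps to $K$ with kernel virtually isomorphic to $\Z^s$, for some $s\leq r$.

\begin{lem}\label{lem:tame}
If $G$ is reducible over a tame family, then $G\in\cW$.
\end{lem}
\begin{proof}
We first show that $G\in\cS$. The tame family $\cF$ is generating by Theorem \ref{thm:red}. Let $H\in\cF$, and let $\rho:H_0\to K$ be given by tameness. Inducing $\rho$ to $H$ gives a homomorphism $H\to K\wr\mathfrak S_k$ whose kernel is contained in that of $\rho$. By Proposition \ref{prop:change}, the subgroups of $G$ that are virtually $\Z^s$ with $s\leq r$ form a generating family.

Each of these maps with finite kernel onto a crystallographic group of dimension at most $r$. By Bieberbach's theorem there are only finitely many such crystallographic groups. Their product is a $\CAT(0)$ group, so it lies in $\cS$ by Theorem \ref{thm:geom} (1) and Corollary \ref{coro:S} (3). Thus $G\in\cS$ by Corollary \ref{coro:S} (1).

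It remains to show that $G\wr\mathfrak S_m$ is again reducible over a tame family. Let $S'\subseteq G\wr\mathfrak S_m$ be finite, and let $S\subseteq G$ contain the coordinates of its elements. Take data $X,\varphi,H,W,f$ for $S$ and $\epsilon/m$. On $X^m$, use the products of the maps $\varphi_g$ and of the homotopies $H_{g,h}$, composed with permutations of the factors.

Let $W'$ be the complex whose vertices are the $m$-tuples of vertices of $W$, and whose simplices are the nonempty subsets of products of $m$ simplices. Its dimension is less than $(N+1)^m$. View points of $W$ as probability measures, and send $(x_1,\dots,x_m)$ to the product measure $f(x_1)\otimes\dots\otimes f(x_m)\in W'$. The $\ell^1$-distance between product measures is at most the sum of the distances between the factors, so the required inequalities hold.

The stabilizer of a simplex of $W'$ meets $G^m$ in a subgroup of a product of $m$ members of $\cF$. The subgroups with this property form a tame family, with $K^m$, $m!\,k^m$ and $mr$ in place of $K$, $k$ and $r$.
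\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a group with a finite index subgroup that embeds in a finite product of hyperbolic groups, $\CAT(0)$ groups, groups $\GL_n(\Z)$ and mapping class groups of oriented surfaces of finite type. Let $\ell$ be a commutative ring that contains a field. Then there are a $G$-algebra $P$, which has a finite filtration by invariant ideals with $\FIN$-induced subquotients, and classes $\alpha\in\kk^G(P,\ell)$, $\beta\in\kk^G(\ell,P)$ with $\alpha\circ\beta=1$. Moreover, $\cT_{\FIN}=\kk^G$.
\end{thm}
\begin{proof}
First let $\ell$ be a field. By Proposition \ref{prop:equiv} and the closure properties of $\cW$, it suffices to show that each of the four kinds of groups lies in $\cW$. We use Theorem \ref{thm:geom} and Lemma \ref{lem:tame}.

The family $\VC$ is tame, with $K$ trivial. This settles hyperbolic and $\CAT(0)$ groups.

For $\GL_n(\Z)$ we use induction on $n$, starting with the finite group $\GL_1(\Z)$. The ranks of the finitely generated abelian subgroups of $\GL_n(\Z)$ are bounded. So the family in Theorem \ref{thm:geom} (2) is tame, with $K=\GL_{n-1}(\Z)^2$.

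For mapping class groups we use induction on $3g-3+p$. If this number is not positive, the group is finite or $\mathrm{SL}_2(\Z)$, hence hyperbolic. Otherwise, consider the subgroup of pure classes that act trivially on homology modulo $3$. It has finite index, and an element of it fixes a curve whenever one of its nonzero powers does \cite{ivanov}. So a subgroup that virtually fixes a curve has a subgroup of uniformly bounded index that fixes it. A further subgroup of index at most $2$ preserves the components of the complement. It maps, with cyclic kernel, to the product of their mapping class groups. These components have smaller complexity and belong to finitely many types. Thus the family in Theorem \ref{thm:geom} (3) is tame.

Now let $\ell$ contain a field $k$. Extension of scalars preserves homotopies, split extensions and matrix stabilizations. So it induces a triangulated functor from $\kk^G$ over $k$ to $\kk^G$ over $\ell$. We apply this functor to $P$, $\alpha$ and $\beta$. The short exact sequences of the filtration are split after tensoring with $M_G$, and so they still give triangles. Tensoring with any $G$-algebra $B$ exhibits $B$ as a retract of $P\otimes B\in\cT_{\FIN}$.
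\end{proof}

\section{Descent to finite subgroups}\label{sec:appl}

Call a morphism of $\kk^G$ a \emph{phantom} if its restriction to $\kk^H$ is zero for every finite subgroup $H$.

\begin{coro}\label{coro:nil}
Let $G$ and $\ell$ be as in Theorem \ref{thm:main}. Suppose that $G$ has finitely many conjugacy classes of finite subgroups. Then:
\begin{enumerate}
\item There is $m\in\N$ such that every composite of $m$ phantoms is zero.
\item A morphism of $\kk^G$ is invertible if and only if its restriction to every finite subgroup is invertible.
\end{enumerate}
\end{coro}
\begin{proof}
By the hypothesis on $G$, every $\FIN$-induced algebra is a finite sum of algebras $\Ind_H^GA$ with $H$ finite. Induction is left adjoint to restriction \cite[Theorem 6.14]{ellis}. Hence the composite of any morphism out of a $\FIN$-induced algebra with a phantom is zero.

Let $m$ be the length of the filtration of $P$. By induction along the filtration, the composite of any morphism out of $P\otimes B$ with $m$ phantoms is zero. Every $B$ is a retract of $P\otimes B$, which proves (1). If a morphism becomes invertible on all finite subgroups, then the identity of its cone is a phantom. The cone is therefore zero, which proves (2).
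\end{proof}

In particular, if $G$ is torsion-free, the kernel of the restriction $\kk^G(\ell,\ell)\to\KH_0(\ell)$ is a nilpotent ideal. This applies to the torsion-free finite index subgroups of $\mathrm{SL}_3(\Z)$.

Theorem \ref{thm:main} also shows that every homological functor on $\kk^G$ that vanishes on $\FIN$-induced algebras is zero. No continuity assumption is needed, as the next corollary illustrates. Let $\ell$ be a field of characteristic zero. The cyclic complex of $B\rtimes G$ splits according to the conjugacy class of the product of the group elements. Write $\HP^\infty_*(B\rtimes G)$ for the periodic cyclic homology of the summand that corresponds to the elements of infinite order. Burghelea's conjecture \cite{burg} predicts its vanishing for $B=\ell$ under finiteness hypotheses on $G$; see \cite{em} for the known cases and for counterexamples without such hypotheses.

\begin{coro}\label{coro:hp}
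Let $G$ be as in Theorem \ref{thm:main} and let $\ell$ be a field of characteristic zero. Then $\HP^\infty_*(B\rtimes G)=0$ for every $G$-algebra $B$.
\end{coro}
\begin{proof}
We may assume that $G$ is infinite. Periodic cyclic homology is homotopy invariant, matrix stable and excisive \cite{cq,ct}. So $B\mapsto\HP_*(B\rtimes G)$ is a homological functor on $\kk^G$. The maps that express these three properties respect the splitting, so the same holds for $\HP^\infty_*$.

Let $B=\bigoplus_i\Ind_{H_i}^GA_i$ with $H_i$ finite, and put $A=\bigoplus_iA_i\rtimes H_i$. Then $B\rtimes G\cong M_\infty\otimes A$. The corner inclusion of $A$ induces an isomorphism on $\HP_*$. Its image in the cyclic complex involves only elements of finite order. Hence $\HP^\infty_*(B\rtimes G)=0$ for these $B$, and therefore for all $B$.
\end{proof}

\begin{rem}\label{rem:limit}
A group $G$ that contains $\Z^n$ for every $n$ is not in $\cS$. Otherwise we could restrict $P$, $\alpha$ and $\beta$ to these subgroups. The proof of Corollary \ref{coro:nil} would then give one $m$ that works for all $\Z^n$.

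To see that this is impossible, let $B=\ell[t_1^{\pm1},\dots,t_n^{\pm1}]$ with trivial action. Let $c_i\in\kk^{\Z^n}(B,B)$ be the class of the automorphism $e_{g,h}\otimes b\mapsto e_{g,h}\otimes t_i^{h_i-g_i}b$ of $M_{\Z^n}\otimes B$. It is inner when the action is forgotten, so $c_i-1$ is a phantom. On $\KH_*(B\rtimes\Z^n)=\KH_*(B[s_1^{\pm1},\dots,s_n^{\pm1}])$, the class $c_i$ acts through the substitution $s_i\mapsto t_is_i$. Hence $\prod_{i=1}^n(c_i-1)$ takes the symbol $\{s_1,\dots,s_n\}$ to $\{t_1,\dots,t_n\}\neq0$.

So some bound on dimension, like the bound $N$ in Definition \ref{defi:red}, is necessary. We do not know whether every group with a finite classifying space lies in $\cS$.
\end{rem}

\end{document}
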